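\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\epsilon{\varepsilon}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\tp{top}
\DeclareMathOperator\bt{bot}
\DeclareMathOperator\id{id}
\numberwithin{equation}{section}

\title{Homotopy types of open Richardson varieties and cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15; 13F60; 55P62; 55S30}
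\keywords{Richardson Varieties, Positroid Varieties, Cluster Varieties, Formality, Massey Products, Polyhedral Products}

\begin{document}

\begin{abstract}
We show that open Richardson varieties in flag varieties of type $A$ need not be formal, and that every finite complex is, after suspensions, a homotopy retract of one of them. In particular their integral cohomology has arbitrary torsion, whose order grows faster than any polynomial in the rank. Both facts follow from one construction: for every bipartite graph we give a morphism from an open Richardson variety to the complement of the associated coordinate subspace arrangement, together with a continuous section. The same conclusions hold for acyclic cluster varieties. By a second construction we show that formality already fails for open positroid varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Topology of open Richardson varieties}
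Let $\Fl_N=GL_N(\CC)/B$ be the variety of complete flags in $\CC^N$, where $B$ and $B^-$ denote the upper and lower triangular subgroups. For permutations $u\leq w$ in the Bruhat order, the \emph{open Richardson variety}
\begin{equation*}
R_{u,w}:=(B^-uB/B)\cap(BwB/B)
\end{equation*}
is smooth and affine. Its points over finite fields are counted by the $R$-polynomial of Kazhdan and Lusztig, and its cohomology computes extensions between Verma modules, see \cite[\S~4.2]{RSW}. The \emph{open positroid varieties}, which stratify the Grassmannians, are special cases \cite{Postnikov,KLS}. All these varieties are cluster varieties \cite{GL1,GLSBS,CGGLSS}.

Their rational cohomology is strongly constrained by Hodge theory. Lam and Speyer \cite{LS1} proved, for a large class of cluster varieties, that the mixed Hodge structure is of Tate type, splits over $\QQ$ and has the curious Lefschetz symmetry. Galashin and Lam \cite{GL2} applied this to positroid varieties and related their cohomology to link homology. Mellit \cite{Mellit} proved the Lefschetz property for the varieties attached to positive braids.

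We consider two questions on the homotopy type that these results leave open. Are these varieties formal in the sense of rational homotopy theory? And which torsion can occur in their integral cohomology? To our knowledge neither had been answered.

\subsection{Weights and formality}
A space is \emph{formal} if its algebra of rational polynomial forms is quasi-isomorphic to its cohomology algebra. Every triple Massey product that is defined then contains zero. Compact K\"ahler manifolds are formal \cite{DGMS}. So is a complex variety whose $H^k$ is pure of weight $k$ for all $k$, because the higher operations on cohomology can be chosen to respect the weights, and this leaves no room for them \cite{CH}.

The cohomology of a cluster variety is usually not pure. However, many of the basic examples are, up to a torus factor, wild character varieties \cite{STWZ}. Non-abelian Hodge theory \cite{BB} relates those to moduli spaces of Higgs bundles, and such a moduli space has pure cohomology as soon as it is smooth and semiprojective \cite{HRV}. One could therefore hope that formality holds throughout the class. We show that it does not.

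\subsection{Results}
Let $\Gamma$ be a finite simple graph with vertex set $V$ and edge set $E$. Put
\begin{equation}
M(\Gamma):=\bigl\{x\in\CC^V \bigm| (x_v,x_{v'})\neq(0,0)\ \text{for every edge } vv'\bigr\}.
\end{equation}
This is the complement of an arrangement of coordinate subspaces of codimension $2$.

\begin{theorem}
\label{theorem:main}
Let $\Gamma$ be a bipartite graph without isolated vertices, and let $N=8|E|+4|V|$. Then there exist an open Richardson variety $R\subset\Fl_N$, a morphism of varieties $r:R\rightarrow M(\Gamma)$ and a continuous map $s:M(\Gamma)\rightarrow R$ such that $r\circ s=\id$.
\end{theorem}

The permutations and the two maps are explicit. From the known topology of $M(\Gamma)$ we obtain the answer to both questions.

\begin{theorem}
\label{theorem:universal}
Open Richardson varieties of type $A$ have the following properties.
\begin{enumerate}
\item One of them, in $\Fl_{64}$, carries three classes of degree $3$ whose Massey product is defined and does not contain zero. It is therefore not formal.
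\item For every non-empty finite simplicial complex $L$ there exist such a variety $R$ and an integer $k$ such that $\Sigma^kL$ is a homotopy retract of $\Sigma R$.
\item There is a constant $C$ such that, for every $n\geq2$, the group $\ZZ/n$ is a direct summand of $H^\bullet(R,\ZZ)$ for some $R\subset\Fl_N$ with $N\leq C(\log n)^2$.
\end{enumerate}
\end{theorem}

For positroid varieties we use a different construction. It settles the first question, but we do not know which torsion can occur for them.

\begin{theorem}
\label{theorem:positroid}
There is an open positroid variety carrying three classes of degree $5$ whose Massey product is defined and does not contain zero.
\end{theorem}

\subsection{Relation to earlier work}
The closest work is \cite{LS2}, where Lam and Speyer compute the mixed Hodge numbers of an acyclic cluster variety from a complex built on the independent sets of its quiver. The cohomology of $M(\Gamma)$ is governed by the same sets, but much of it dies when pulled back to the cluster variety. Our main point is that nothing dies once every coordinate is paired with a second one, to which we assign the complex conjugate value. The non-vanishing conditions then become sums of squares, and we get a section (\S~\ref{section:cluster}). In \S~\ref{section:Richardson} we carry this into a flag variety.

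The facts that we use on $M(\Gamma)$ are not new. Massey products on such spaces were found by Baskakov \cite{Baskakov}, and the example we need is due to Denham and Suciu \cite{DS}. Bosio and Meersseman \cite{BM} used these spaces to produce compact complex manifolds with arbitrary torsion. Part (3) of Theorem~\ref{theorem:universal} should be compared with the theorem of Williamson \cite{Williamson} on torsion in the local intersection cohomology of Schubert varieties.

Fomin, Igusa and Lee \cite{FIL} showed that every quiver is a full subquiver of one that is mutation equivalent to the quiver of a plabic graph. Full subquivers correspond to open subsets, so this does not by itself say anything about the homotopy type of the whole variety.

\section{Reminder on polyhedral products}
\label{section:reminder}

Graphs are finite and simple, and we write $v\sim v'$ for adjacent vertices. A space $Z$ is a \emph{homotopy retract} of $X$ if there are maps $s:Z\rightarrow X$ and $r:X\rightarrow Z$ with $r\circ s$ homotopic to the identity.

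\subsection{Definitions}
The \emph{independence complex} $K(\Gamma)$ is the simplicial complex whose faces are the sets of pairwise non-adjacent vertices. For a pair of spaces $(Y,Y')$ the corresponding \emph{polyhedral product} is
\begin{equation*}
(Y,Y')^\Gamma:=\bigl\{\eta\in Y^V\bigm| \eta_v\in Y'\ \text{or}\ \eta_{v'}\in Y'\ \text{whenever } v\sim v'\bigr\}.
\end{equation*}
A map of pairs acts on it coordinate by coordinate, and homotopic maps of pairs give homotopic maps. We have $M(\Gamma)=(\CC,\CC^*)^\Gamma$, and for $n=1,2$ we put
\begin{equation*}
Z_n(\Gamma):=(D^{n+1},S^n)^\Gamma .
\end{equation*}
The space $Z_2(\Gamma)$ has a cell structure with one $0$-cell and no $1$-cell, so it is simply connected.

\begin{theorem}[{\cite[Theorem~4.7.5]{BP}, \cite[Theorem~2.21]{BBCG}}]
\label{theorem:splitting}
The space $M(\Gamma)$ deformation retracts onto $Z_1(\Gamma)$. Furthermore
\begin{equation*}
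\Sigma Z_1(\Gamma)\simeq\bigvee_{S}\Sigma^{|S|+2}K(\Gamma_S),
\end{equation*}
where $S$ runs over the non-empty subsets of $V$ and $\Gamma_S$ is the induced subgraph.
\end{theorem}

Bipartite graphs are enough to reach all stable homotopy types, by the following observation of Nagel and Reiner.

\begin{lemma}[{\cite{NR}}]
\label{lemma:bipartite}
Let $L$ be a non-empty finite simplicial complex that is not a cone, with set of vertices $I$ and set of maximal faces $J$. Let $\Gamma$ be the bipartite graph on $I\sqcup J$ in which $i\sim j$ if and only if $i\notin j$. Then $\Gamma$ has no isolated vertex and $K(\Gamma)\simeq\Sigma L$.
\end{lemma}

\begin{proof}
An isolated vertex would be a vertex of $L$ lying in all maximal faces, or a maximal face containing all vertices. In both cases $L$ would be a cone.

The complex $K(\Gamma)$ is the union of the full simplex $K'$ on $I$ and of the union $K''$ of the closed stars of the vertices in $J$. We have $K'\cap K''=L$. For a non-empty subset $J_0\subset J$, the intersection of the stars of the elements of $J_0$ is a cone with apex any element of $J_0$. So $K''$ is contractible by the nerve theorem, and $K'\cup K''\simeq\Sigma(K'\cap K'')$.
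\end{proof}

\subsection{A rational model}
Fix $n\in\{1,2\}$. Let $\mathcal{A}_n$ be the commutative differential graded algebra over $\QQ$ with basis $1,\theta,\tau$, where $\theta$ has degree $n$, $d\theta=\tau$, and all products of elements of positive degree vanish. Put
\begin{equation*}
\mathcal{A}_n(\Gamma):=\mathcal{A}_n^{\otimes V}/(\tau_v\tau_{v'}\mid v\sim v').
\end{equation*}

\begin{proposition}[{See \cite{FT}}]
The algebra $\mathcal{A}_n(\Gamma)$ is quasi-isomorphic to the algebra of rational polynomial forms on $Z_n(\Gamma)$.
\end{proposition}

\begin{proof}
View $D^{n+1}$ as a simplex, and choose a polynomial $n$-form $\theta$ on it whose integral over the boundary is $1$. The products $\theta^2$, $\theta\,d\theta$ and $(d\theta)^2$ vanish for reasons of degree or parity, and $d\theta$ restricts to zero on $S^n$. For a simplicial complex $K$ with vertices among $V$, pulling back by the projections therefore gives a morphism from $\mathcal{A}_n^{\otimes V}/(\prod_{v\in\sigma}\tau_v\mid\sigma\notin K)$ to the forms on $\bigcup_{\sigma\in K}(D^{n+1})^\sigma\times(S^n)^{V\setminus\sigma}$. If $K$ is a simplex it is a quasi-isomorphism by the K\"unneth formula. The general case follows from the Mayer--Vietoris sequence, by induction on the number of faces. Take $K=K(\Gamma)$.
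\end{proof}

Call the \emph{support} of a monomial the set of those $v$ for which $\theta_v$ or $\tau_v$ occurs in it. The monomials with support $S$ span a subcomplex, whose cohomology we denote by $H_S$. Up to signs and a shift, this subcomplex is the augmented cochain complex of $K(\Gamma_S)$: a monomial is dual to the face formed by the indices of its factors $\tau_v$. The product of $H_S$ and $H_{S'}$ is zero if $S$ meets $S'$, and lies in $H_{S\cup S'}$ otherwise.

\subsection{A Massey product}
Let $P_6$ be the path with vertices $1,\dots,6$ in this order.

\begin{lemma}[{For $n=1$ see \cite[\S~6]{DS}}]
\label{lemma:Massey}
If $Z_n(P_6)$ is a homotopy retract of $X$, then $H^{2n+1}(X,\QQ)$ contains three classes whose Massey product is defined and does not contain zero.
\end{lemma}

\begin{proof}
First take $X=Z_n(P_6)$. The elements
\begin{equation*}
\alpha=\theta_1\tau_2,\qquad\beta=\tau_3\theta_4,\qquad\gamma=\tau_5\theta_6
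\end{equation*}
of $\mathcal{A}_n(P_6)$ are closed. They satisfy $\alpha\beta=0$ and $\beta\gamma=d(\theta_3\theta_4\tau_5\theta_6)$. So their Massey product is defined and contains, up to sign, the class of
\begin{equation*}
\mu=\theta_1\tau_2\theta_3\theta_4\tau_5\theta_6 .
\end{equation*}
This monomial is dual to the edge $\{2,5\}$ of $K(P_6)$. It takes a non-zero value on the cycle with successive vertices $2,5,1,4$, so its class in $H_{\{1,\dots,6\}}$ is not zero. The component of full support of the indeterminacy is
\begin{equation*}
[\alpha]\cdot H_{\{3,4,5,6\}}+H_{\{1,2,3,4\}}\cdot[\gamma].
\end{equation*}
It vanishes, because the independence complex of a path with four vertices is again a path. Hence the Massey product does not contain zero.

In general, pull the three classes back by the retraction $r$. Their Massey product is defined. If it contained zero then, applying $s^*$, so would the product on $Z_n(P_6)$.
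\end{proof}

\section{Acyclic cluster varieties}
\label{section:cluster}

We begin with the case where the equations are explicit, since the mechanism is easiest to see there.

\subsection{Equations}
An \emph{ice quiver} $Q$ is a finite quiver without loops or $2$-cycles whose vertices are declared either \emph{mutable} or \emph{frozen}. We always assume that the full subquiver on the mutable vertices has no oriented cycle. Let $X(Q)$ be the spectrum of the cluster algebra of $Q$ over $\CC$, with the frozen variables inverted. By \cite[Corollary~1.21]{BFZ}, it has coordinates $x_v\in\CC^*$ for $v$ frozen and $x_v,x'_v\in\CC$ for $v$ mutable, and it is defined by the equations
\begin{equation}
\label{equation:exchange}
x_vx'_v=\prod_{v\rightarrow v'}x_{v'}+\prod_{v'\rightarrow v}x_{v'}\qquad(v\ \text{mutable}).
\end{equation}
The next fact is standard, see \cite{LS2}.

\begin{lemma}
\label{lemma:zeros}
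If two vertices $v,v'$ are joined by an arrow, then $x_v$ and $x_{v'}$ have no common zero on $X(Q)$.
\end{lemma}

\begin{proof}
At a given point, consider the full subquiver on the vertices whose coordinate vanishes. It has no oriented cycle. If it contained an arrow, it would contain a vertex with an incoming arrow and no outgoing one. In the equation~\eqref{equation:exchange} of this vertex, exactly one of the three terms would be non-zero.
\end{proof}

For a bipartite graph $\Gamma$ with parts $I$ and $J$ we define
\begin{equation}
\label{equation:U}
U(\Gamma):=\Bigl\{(x,z)\in\CC^V\times\CC^V\Bigm| y_v:=x_vz_v-\prod_{v'\sim v}x_{v'}\neq0\ \text{for all } v\Bigr\}.
\end{equation}
This is a variety of the form $X(Q)$. Indeed, orient the edges from $I$ to $J$, add a frozen source for each vertex of $I$ and a frozen sink for each vertex of $J$, and take $x'_v=z_v$, with the $y_v$ as frozen variables. In particular $x\in M(\Gamma)$ for every $(x,z)\in U(\Gamma)$.

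\subsection{Doubling}
\begin{definition}
The \emph{double} $\widetilde\Gamma$ of $\Gamma$ has two vertices $v^+,v^-$ for each vertex $v$ of $\Gamma$. For each edge $vv'$ of $\Gamma$, it has the four edges joining one of $v^+,v^-$ to one of $v'^+,v'^-$.
\end{definition}

If $\Gamma$ is bipartite without isolated vertices, then $\widetilde\Gamma$ is bipartite and all its vertices have degree at least $2$. Keeping only the coordinates $x_{v^+}$ defines a morphism $M(\widetilde\Gamma)\rightarrow M(\Gamma)$.

\begin{proposition}
\label{proposition:doubling}
For every bipartite graph $\Gamma$, the composition $U(\widetilde\Gamma)\rightarrow M(\widetilde\Gamma)\rightarrow M(\Gamma)$ has a continuous section.
\end{proposition}

\begin{proof}
For $x\in M(\Gamma)$ put
\begin{equation*}
x_{v^+}=x_v,\qquad x_{v^-}=\overline{x_v},\qquad z_{v^+}=-\overline{x_v},\qquad z_{v^-}=-x_v .
\end{equation*}
Then
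\begin{equation*}
y_{v^+}=y_{v^-}=-|x_v|^2-\prod_{v'\sim v}|x_{v'}|^2 .
\end{equation*}
This is not zero, since $x_v=0$ implies $x_{v'}\neq0$ for all $v'\sim v$.
\end{proof}

\section{Open Richardson varieties}
\label{section:Richardson}

In this section $\Gamma$ is a bipartite graph all of whose vertices have degree at least $2$, and $N=2|E|+2|V|$. We fix total orders on the two parts $I$ and $J$. Our aim is to factor the projection $U(\Gamma)\rightarrow M(\Gamma)$ through an open Richardson variety in $\Fl_N$.

\subsection{Preliminaries on flags}
We write vectors as columns and identify the elements of the ordered basis of $\CC^N$ with the rows. For a vector $\xi\neq0$, let $\tp(\xi)$ and $\bt(\xi)$ be the first and the last row in which $\xi$ has a non-zero entry. A flag $F_\bullet$ lies in $B^-uB/B$ if and only if, for all $q$, the values of $\tp$ on $F_q\setminus\{0\}$ are $u(1),\dots,u(q)$. It lies in $BwB/B$ if and only if the values of $\bt$ are $w(1),\dots,w(q)$.

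For a permutation $\pi$ put $n_\pi(p,q):=\#\{k\leq q\mid\pi(k)\leq p\}$. If $F_\bullet\in R_{u,w}$, then $n_u(p,q)$ is the dimension of the projection of $F_q$ to the first $p$ coordinates. Likewise $n_w(p,q)$ is the dimension of the intersection of $F_q$ with the span of the first $p$ basis vectors. Therefore
\begin{equation}
\label{equation:Bruhat}
R_{u,w}\neq\emptyset\quad\Longrightarrow\quad n_u(p,q)\geq n_w(p,q)\ \text{for all } p,q.
\end{equation}

\subsection{A family of matrices}
\label{subsection:matrices}
We first name the rows. For $i\in I$ of degree $d=d_i$ we form a \emph{block} of $2d+2$ rows, listed from top to bottom as
\begin{equation*}
a_i^d,\dots,a_i^1,a_i^0,\ b_i^d,\dots,b_i^1,b_i^0 .
\end{equation*}
For $j\in J$ we take two rows $e_j$ and $f_j$. The rows $e_j$ come first, in \emph{decreasing} order of $j$. They are followed by the blocks, in increasing order of $i$, and then by the rows $f_j$ in any order. This makes $N$ rows. The two consecutive rows $a_i^0,b_i^{d_i}$ are called \emph{special}.

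Let $x\in\CC^V$. Fix $i\in I$, with neighbours $j_1<\dots<j_d$. For $0\leq\kappa\leq d$ put
\begin{equation*}
o_i^\kappa:=x_ia_i^\kappa+\sum_{l=\kappa}^{d}x_{j_{\kappa+1}}\cdots x_{j_l}\,b_i^l ,
\end{equation*}
where the coefficient of $b_i^\kappa$ is $1$. To the edge $\epsilon=ij$ with $j=j_\kappa$ we attach the four rows
\begin{equation*}
a_\epsilon:=a_i^\kappa,\qquad a^-_\epsilon:=a_i^{\kappa-1},\qquad b_\epsilon:=b_i^\kappa,\qquad b^-_\epsilon:=b_i^{\kappa-1}
\end{equation*}
and the three vectors
\begin{equation*}
A_\epsilon:=a^-_\epsilon-x_ja_\epsilon,\qquad o_\epsilon:=o_i^\kappa,\qquad o^-_\epsilon:=o_i^{\kappa-1}.
\end{equation*}
Note that $a_\epsilon$ and $b^-_\epsilon$ are never special. Directly from the definitions,
\begin{equation}
\label{equation:edge}
o^-_\epsilon=x_iA_\epsilon+b^-_\epsilon+x_jo_\epsilon .
\end{equation}

Now fix $j\in J$, with neighbours $i_1<\dots<i_m$, and write $\epsilon_k=i_kj$. Put $A_k:=A_{\epsilon_k}$ for $1\leq k\leq m$ and $A_{m+1}:=f_j$. We define
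\begin{equation*}
c_0:=x_je_j+A_1,\qquad h_0:=e_j,\qquad c_k:=b^-_{\epsilon_k}+A_{k+1},\qquad h_k:=x_{i_k}h_{k-1}-o_{\epsilon_k}\qquad(1\leq k\leq m).
\end{equation*}
Using~\eqref{equation:edge} we find
\begin{equation}
\label{equation:telescope}
A_1+x_jh_0=c_0,\qquad A_{k+1}+x_jh_k=c_k+x_{i_k}(A_k+x_jh_{k-1})-o^-_{\epsilon_k}\qquad(1\leq k\leq m).
\end{equation}
The \emph{group} of $j$ is the ordered list
\begin{equation*}
c_m,\dots,c_1,c_0,\ h_m,\dots,h_1,h_0 .
\end{equation*}
Its two consecutive members $c_0,h_m$ are called \emph{special}.

Let $g(x)$ be the $N\times N$ matrix whose columns are first the vectors $o_i^0$ for $i\in I$, then the groups of the $j\in J$, and finally the vectors $a_i^{d_i}$ for $i\in I$. In each of the three parts the indices increase. The following table defines two maps $w'$ and $u$ from columns to rows.
\begin{equation*}
\renewcommand\arraystretch{1.3}
\begin{array}{l|l|l}
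\text{column}&w'&u\\ \hline
o_i^0&b_i^0&a_i^0\\
c_k\quad(1\leq k\leq m)&a^-_{\epsilon_{k+1}}\quad(f_j\ \text{if } k=m)&b^-_{\epsilon_k}\\
c_0&a^-_{\epsilon_1}&e_j\\
h_m&b_{\epsilon_m}&f_j\\
h_{k-1}\quad(1\leq k\leq m)&b_{\epsilon_{k-1}}\quad(e_j\ \text{if } k=1)&a_{\epsilon_k}\\
a_i^{d_i}&a_i^{d_i}&b_i^{d_i}
\end{array}
\end{equation*}
Every row occurs exactly once as a value of $w'$ and exactly once as a value of $u$, so both are permutations. The last non-zero entry of the column $q$ of $g(x)$ is $\pm1$ and lies in the row $w'(q)$. Hence
\begin{equation}
\label{equation:cell}
g(x)\in Bw'B\qquad\text{for all } x\in\CC^V .
\end{equation}

\subsection{The map to the Richardson variety}
For $i\in I$ let $s_i$ be the transposition of the two special rows of its block. For $j\in J$ let $s_j$ be the transposition of the two special columns of its group. These are simple reflections. For subsets $I'\subset I$ and $J'\subset J$ we write $s_{I'}$ and $s_{J'}$ for the corresponding products of commuting reflections, and we put
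\begin{equation*}
w:=s_I\,w'\,s_J .
\end{equation*}

\begin{lemma}
\label{lemma:length}
We have $\ell(w)=\ell(s_I)+\ell(w')+\ell(s_J)$.
\end{lemma}

\begin{proof}
In the group of $j$, the row $w'(c_0)$ lies in the block of $i_1$ and the row $w'(h_m)$ in the later block of $i_m$. So each $s_j$ is a right ascent of $w'$. Let $i\in I$ have neighbours $j_1<\dots<j_d$. Under $w's_J$, the row $a_i^0$ is the image of a column in the group of $j_1$, and $b_i^d$ is the image of a column in the later group of $j_d$. So each $s_i$ is a left ascent of $w's_J$.
\end{proof}

For $z\in\CC^V$ let $\lambda(z)$ be the matrix that acts on each pair of special rows $(a_i^0,b_i^{d_i})$ by $\left(\begin{smallmatrix}z_i&-1\\1&0\end{smallmatrix}\right)$ and fixes the other rows. Let $\rho(z)$ be the matrix whose right multiplication replaces each pair of special columns $(c_0,h_m)$ by $(z_jc_0-h_m,c_0)$. We denote by $\Phi(x,z)$ the flag spanned by the columns of $\lambda(z)g(x)\rho(z)$.

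\begin{proposition}
\label{proposition:Phi}
The morphism $\Phi$ sends $U(\Gamma)$ into $R_{u,w}$.
\end{proposition}

\begin{proof}
We have $\lambda(z)\in Bs_IB$ and $\rho(z)\in Bs_JB$. So $\Phi(x,z)\in BwB/B$ by~\eqref{equation:cell} and Lemma~\ref{lemma:length}.

Let $(x,z)\in U(\Gamma)$, and let $G_q$ be the span of the first $q$ columns of $g(x)\rho(z)$. Since $u$ is a permutation, it is enough to find for each $q$ a vector $\xi\in G_q$ with $\tp(\lambda(z)\xi)=u(q)$. If $\tp(\xi)$ is not special, then $\tp(\lambda(z)\xi)=\tp(\xi)$. Observe also that, when we reach the group of $j$, the vectors $o^-_{\epsilon_k}$ already lie in the span of the previous columns. Indeed each of them is either a column $o_i^0$, or a vector $o_\epsilon$ for an edge of an earlier group, and then it is a combination of two consecutive vectors $h$ of that group. We now follow the lines of the table.

\begin{enumerate}
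\item The vector $o_i^0$ vanishes above $a_i^0$, and its entries in the special rows are $x_i$ and $\prod_{j\sim i}x_j$. So $\lambda(z)o_i^0$ has the entry $y_i\neq0$ in the row $a_i^0$.
\item For $k\geq1$ we have $\tp(c_k)=b^-_{\epsilon_k}$, because $A_{k+1}$ is supported below the block of $i_k$.
\item At the position of $c_0$ we take $\xi=z_jc_0-h_m$. It vanishes above $e_j$, and its entry in this row is $y_j\neq0$.
\item From the position of $h_m$ on, $G_q$ contains $c_0,\dots,c_m$ and $h_m$. By~\eqref{equation:telescope} it contains $A_{k+1}+x_jh_k$ for $0\leq k\leq m$. Taking $k=m$ shows that it contains $f_j$.
\item At the position of $h_{k-1}$, it follows that $G_q$ contains $A_k$. It also contains $o_{\epsilon_k}=x_{i_k}h_{k-1}-h_k$. Both vectors vanish above $a_{\epsilon_k}$, and their entries in this row are $-x_j$ and $x_{i_k}$. These are not both zero, since $x\in M(\Gamma)$.
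\item At the position of $a_i^{d_i}$, the space $G_q$ contains this vector as well as $A_\epsilon$ and $o_\epsilon$ for all edges $\epsilon$ at $i$. So it contains all the $a_i^\kappa$, and also $b_i^{d_i}$. The plane spanned by $a_i^0$ and $b_i^{d_i}$ is stable under $\lambda(z)$, and we take $\xi=\lambda(z)^{-1}b_i^{d_i}$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The map to the arrangement complement}
By Lemma~\ref{lemma:length}, multiplication is an isomorphism
\begin{equation*}
Bs_IB\times^BBw'B\times^BBs_JB/B\stackrel{\simeq}{\longrightarrow}BwB/B .
\end{equation*}
The matrices $\lambda(z)$ parametrize $Bs_IB/B$. So every flag $F\in BwB/B$ can be written as $\lambda(z)g'\rho B$ with $g'\in Bw'B$ and $\rho\in Bs_JB$, and the flag $F':=g'B$ is uniquely determined and depends algebraically on $F$. We choose for $g'$ the echelon representative of $F'$: the last non-zero entry of its column $q$ is a $1$ in the row $w'(q)$, and this column vanishes in the rows $w'(k)$ for $k<q$. The entries of $g'$ are then regular functions of $F$. We keep the names of \S~\ref{subsection:matrices} for the positions of the columns, and define:
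\begin{itemize}
\item for $i\in I$, $X_i$ is the entry of $g'$ in the row $a_i^0$ and the column $o_i^0$;
\item for $j\in J$, $X_j$ is the entry of $g'$ in the row $e_j$ and the column $c_0$ of the group of $j$.
\end{itemize}

\begin{proposition}
\label{proposition:Psi}
The functions $X_v$ define a morphism $\Psi:R_{u,w}\rightarrow M(\Gamma)$, and $\Psi(\Phi(x,z))=x$ for all $(x,z)\in U(\Gamma)$.
\end{proposition}

\begin{proof}
If $F=\Phi(x,z)$ then $F'=g(x)B$. The columns $o_i^0$ of $g(x)$ are already in echelon form, so $X_i=x_i$. The column $c_0$ of the group of $j$ is put in echelon form by adding earlier columns, all of which vanish in the row $e_j$. So $X_j=x_j$.

Now let $F$ be any point of $R_{u,w}$, and let $u'$ be the permutation such that $F'\in B^-u'B/B$. Let $P^-$ be the parabolic subgroup generated by $B^-$ and the $s_i$, and let $P$ be the one generated by $B$ and the $s_j$. Then $g'\in P^-uP$, so that $u'=s_{I'}us_{J'}$ for some $I'\subset I$ and $J'\subset J$. In view of the table, $u'$ is obtained from $u$ by exchanging the values $a_i^0,b_i^{d_i}$ for $i\in I'$ and the values $e_j,f_j$ for $j\in J'$.

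We claim that $X_i=0$ implies $i\in I'$. Let $q$ be the position of $o_i^0$. The space $F'_q$ contains a vector $\xi$ with $\tp(\xi)=u'(q)$, which is a row of the block of $i$. So $\xi$ vanishes in the rows $w'(k)$ for $k<q$, which belong to earlier blocks. The first $q$ columns of $g'$ restrict to the identity matrix on the rows $w'(1),\dots,w'(q)$, hence $\xi$ is a multiple of the column $q$. If $i\notin I'$ then $\tp(\xi)=a_i^0$, and $X_i\neq0$.

We claim next that $X_j=0$ implies $j\in J'$. Let $q$ be the position of $c_0$ in the group of $j$. By our choice of order on the rows, $u'(k)$ lies below $e_j$ for all $k<q$. So all vectors of $F'_{q-1}$ vanish in the row $e_j$. If $j\notin J'$ then $u'(q)=e_j$, so some vector of $F'_q$ does not vanish there, and $X_j\neq0$.

Suppose finally that $X_i=X_j=0$ for an edge $ij$, so that $i\in I'$ and $j\in J'$. Write $i=i_k$ in the list of neighbours of $j$. Let $p$ be the row $a_i^0$, and let $q$ be the position of $c_0$ in the group of $j$. We compare $n_{u'}(p,q)$ and $n_{w'}(p,q)$ by going through the first $q$ columns.
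\begin{enumerate}
\item On the column $o_l^0$, both permutations take a value in the block of $l$. For $l=i$ these values are $b_i^{d_i}$ and $b_i^0$, both below $p$. So these columns contribute equally to the two numbers.
\item On the group of a vertex $j'<j$, each permutation takes the values $e_{j'}$ and $f_{j'}$, together with one row $a$ and one row $b$ in the block of each neighbour of $j'$. So such a group contributes equally as well.
\item On the columns $c_m,\dots,c_0$ of the group of $j$, the values of $u'$ are $b^-_{\epsilon_1},\dots,b^-_{\epsilon_m},f_j$, and $k-1$ of them are $\leq p$. The values of $w'$ are $a^-_{\epsilon_1},\dots,a^-_{\epsilon_m},f_j$, and $k$ of them are $\leq p$.
\end{enumerate}
Thus $n_{u'}(p,q)=n_{w'}(p,q)-1$. Since $F'\in R_{u',w'}$, this contradicts~\eqref{equation:Bruhat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let now $\Gamma$ be bipartite without isolated vertices. We apply this section to $\widetilde\Gamma$, which has $4|E|$ edges and $2|V|$ vertices. This gives an open Richardson variety $R\subset\Fl_N$ with $N=8|E|+4|V|$, and morphisms
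\begin{equation*}
U(\widetilde\Gamma)\stackrel{\Phi}{\longrightarrow}R\stackrel{\Psi}{\longrightarrow}M(\widetilde\Gamma)\longrightarrow M(\Gamma).
\end{equation*}
By Proposition~\ref{proposition:Psi} their composition is the map of Proposition~\ref{proposition:doubling}. Let $r$ be the composition of the last two arrows, and let $s$ be the section of Proposition~\ref{proposition:doubling} followed by $\Phi$.
\end{proof}

\section{Open positroid varieties}
\label{section:positroid}

The quivers that describe positroid varieties are planar, and doubling a graph does not keep us among them. So we use complex conjugation in another way, which applies to quivers whose mutable part is a tree. The circles of $Z_1(\Gamma)$ are then replaced by $2$-spheres.

\subsection{The local model}
For $\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\CC^3$ put $\zeta_4=-\overline{\zeta_3}$, $\zeta_5=-\overline{\zeta_2}$ and $\zeta_6=-\overline{\zeta_1}$. Define continuous functions $k_0,\dots,k_6$ of $\zeta$ by $k_0=1$, $k_1=\zeta_1$ and
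\begin{equation}
\label{equation:continuant}
k_l\,\zeta_{l+1}=k_{l+1}+k_{l-1}\qquad(1\leq l\leq5).
\end{equation}
Let $S\subset\CC^3$ be the surface on which $k_3=\zeta_1\zeta_2\zeta_3-\zeta_1-\zeta_3$ equals $1$. The functions $(\xi_1,\xi_1',\xi_2,\xi_2')=(k_1,\zeta_2,k_2,\zeta_3)$ identify it with the cluster variety of type $A_2$,
\begin{equation}
\label{equation:A2}
\xi_1\xi_1'=1+\xi_2,\qquad\xi_2\xi_2'=1+\xi_1 .
\end{equation}

\begin{lemma}
\label{lemma:local}
The function $k_6$ vanishes nowhere on $\CC^3$, and $S$ is homotopy equivalent to $S^2$.
\end{lemma}

\begin{proof}
The matrix $T(t)=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ satisfies $T(-\overline t)=-T(t)^*$. The first column of $T(\zeta_l)\cdots T(\zeta_1)$ is $(k_l,k_{l-1})$. Calling this product $W$ for $l=3$, the product for $l=6$ is $-W^*W$. As $W$ is invertible, $k_6=-|k_3|^2-|k_2|^2\neq0$.

The polynomial $k_3$ is homogeneous of degree $1$ for the weights $(1,-1,1)$, so $S$ is smooth. By~\eqref{equation:A2} it is the disjoint union of the dense torus $\{\xi_1\xi_2\neq0\}$ and of the two affine lines $\{\xi_1=0\}$ and $\{\xi_2=0\}$. Hence its Euler characteristic is $2$. Along the line $\{\xi_l=0\}$ the pair $(\xi_l,\xi'_l)$ is a system of coordinates. So the meridians of the two lines generate the fundamental group of the torus, and $S$ is simply connected. A smooth affine surface has the homotopy type of a $2$-dimensional complex, so $S\simeq S^2$.
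\end{proof}

\subsection{A retraction}
\begin{definition}
Let $\Gamma$ be a tree. An ice quiver $Q$ is \emph{adapted} to $\Gamma$ if it contains pairwise disjoint paths of simple arrows
\begin{equation*}
v_1\rightarrow v_2\rightarrow v_3\rightarrow v_4\rightarrow v_5\rightarrow v_6\qquad(v\in V)
\end{equation*}
with the following properties.
\begin{enumerate}
\item The mutable vertices are exactly the $v_l$ with $l\leq5$.
\item Apart from the arrows of these paths, the arrows between mutable vertices consist of one arrow between $v_3$ and $v'_3$ for each edge $vv'$ of $\Gamma$.
\item The only mutable neighbour of the frozen vertex $v_6$ is $v_5$.
\end{enumerate}
\end{definition}

There may be other frozen vertices, attached in any way. The mutable part of $Q$ is a tree, which we denote by $\Gamma^+$.

\begin{proposition}
\label{proposition:adapted}
If $Q$ is adapted to $\Gamma$, then $Z_2(\Gamma)$ is a homotopy retract of $X(Q)$.
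\end{proposition}

\begin{proof}
Choose mutually inverse homotopy equivalences $\iota:S^2\rightarrow S$ and $\pi:S\rightarrow S^2$, and extend $\iota$ to a continuous map $\iota:D^3\rightarrow\CC^3$.

We first define $s:Z_2(\Gamma)\rightarrow X(Q)$. Let $\eta\in Z_2(\Gamma)$. For each $v\in V$ take $\zeta=\iota(\eta_v)$ and put
\begin{equation*}
x_{v_l}=k_l(\zeta)\quad(1\leq l\leq6),\qquad x'_{v_l}=\zeta_{l+1}\quad(l=1,2,4,5).
\end{equation*}
The frozen coordinate $x_{v_6}$ is non-zero by Lemma~\ref{lemma:local}. All remaining frozen coordinates are set to $1$. The equations of $v_1,v_2,v_4,v_5$ hold by~\eqref{equation:continuant}. The equation of $v_3$ reads
\begin{equation*}
k_3\,x'_{v_3}=k_4m^++k_2m^-,
\end{equation*}
where $m^+,m^-$ are monomials in the $x_{v'_3}$ for $v'\sim v$. We put
\begin{equation*}
x'_{v_3}=\zeta_4+k_4(m^+-1)+k_2(m^--1).
\end{equation*}
If $\eta_v\in S^2$, then $k_3=1$ and $\zeta_4=k_4+k_2$, so the equation holds. Otherwise $\eta_{v'}\in S^2$ for all $v'\sim v$. Then $m^+=m^-=1$, and the equation is again~\eqref{equation:continuant}.

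We now define $r:X(Q)\rightarrow Z_2(\Gamma)$. On $X(Q)$ the equations of $v_1$ and $v_2$ have the form
\begin{equation*}
x_{v_1}x'_{v_1}=p_1x_{v_2}+q_1,\qquad x_{v_2}x'_{v_2}=p_2x_{v_3}+q_2x_{v_1},
\end{equation*}
where $p_1,q_1,p_2,q_2$ are monomials in the frozen coordinates. On the open set $\{x_{v_3}\neq0\}$ the formulas
\begin{equation*}
\xi_1=\frac{q_2x_{v_1}}{p_2x_{v_3}},\qquad\xi_1'=\frac{p_2x_{v_3}x'_{v_1}}{q_1q_2},\qquad\xi_2=\frac{p_1x_{v_2}}{q_1},\qquad\xi_2'=\frac{q_1x'_{v_2}}{p_1p_2x_{v_3}}
\end{equation*}
give a solution of~\eqref{equation:A2}, hence a map $\varphi_v$ to $S$. By Lemma~\ref{lemma:zeros} the continuous function
\begin{equation*}
\delta:=\min\Bigl(1,\ \min_{v\sim v'}\max\bigl(|x_{v_3}|,|x_{v'_3}|\bigr)\Bigr)
\end{equation*}
is positive on $X(Q)$. We put
\begin{equation*}
r_v:=\min\bigl(1,|x_{v_3}|/\delta\bigr)\cdot(\pi\circ\varphi_v)\in D^3,
\end{equation*}
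and we extend $r_v$ continuously by $0$ where $x_{v_3}=0$. For each edge $vv'$, at least one of $r_v$ and $r_{v'}$ has norm $1$. So $r=(r_v)$ takes values in $Z_2(\Gamma)$.

On the image of $s$ we have $\delta=1$, since each edge has an end $v$ with $x_{v_3}=1$. We also have $p_l=q_l=1$ there. Hence $r_v(s(\eta))=\psi(\eta_v)$ for one continuous map $\psi:D^3\rightarrow D^3$, independent of $v$ and of the other coordinates, whose restriction to $S^2$ is $\pi\circ\iota$. Such a map is homotopic to the identity as a map of the pair $(D^3,S^2)$. So $r\circ s$ is homotopic to the identity.
\end{proof}

\subsection{Plabic graphs}
We recall what we need from \cite{Postnikov}. A \emph{plabic graph} $G$ is a graph drawn in a disc, with interior vertices coloured black or white, and joined to the boundary circle by edges that we call \emph{legs}. Our graphs will be connected, with trivalent interior vertices. A \emph{trip} is a maximal walk that turns right at black vertices and left at white ones. By \cite[Theorem~13.2]{Postnikov}, $G$ is \emph{reduced} as soon as every trip is a simple path between two different legs and any two trips share at most one edge.

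The ice quiver $Q(G)$ has one vertex for each face, frozen if the face meets the boundary circle. Each edge with a black and a white end is crossed by an arrow having the white end on its left. If $G$ is reduced, it determines an open positroid variety $\Pi^\circ$. The theorem of Galashin and Lam \cite{GL1} identifies the cluster algebra of $Q(G)$, with frozen variables inverted, with the ring of functions on the punctured cone over $\Pi^\circ$. One Pl\"ucker coordinate vanishes nowhere on $\Pi^\circ$, so
\begin{equation}
\label{equation:GL}
X(Q(G))\cong\Pi^\circ\times\CC^* .
\end{equation}

It is known that trees arise from reduced plabic graphs, see \cite{Schwartz}. We include a construction because we also need the frozen vertices $v_6$.

\begin{lemma}
\label{lemma:plabic}
For every tree $\Gamma$ there is a reduced plabic graph $G$ such that $Q(G)$ is adapted to $\Gamma$.
\end{lemma}

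\begin{proof}
For each vertex of $\Gamma^+$ take a polygon with a large even number of sides. Glue these polygons along sides, following the edges of $\Gamma^+$, in such a way that distinct glued sides are at distance at least $20$. The union is a disc, and its graph is bipartite of girth at least $20$. Colour it properly, and join each vertex of degree $2$ by a leg to the boundary of a larger disc. This is $G$.

The arrows crossing the sides of a polygon point alternately inwards and outwards. Adding the polygons one at a time, we can therefore choose the glued sides so as to get any orientation of $\Gamma^+$. On the polygon of $v_5$, choose a side with an outward arrow whose two ends carry legs. The face beyond it is adjacent to no other polygon, and we take it as $v_6$. So $Q(G)$ is adapted to $\Gamma$.

A trip turns alternately left and right, so it never follows three consecutive sides of one polygon. Hence, among any three consecutive edges of a trip that are not legs, one of the two inner vertices is an end of a glued side. Seven consecutive such edges would then give two ends of glued sides at a distance between $3$ and $5$, which is excluded. So no trip is closed, and every trip has at most $8$ edges. Since the girth is at least $20$, trips are simple paths and the intersection of two trips is connected. Two different trips cannot share two consecutive edges: in the same direction they would coincide, and in opposite directions they would turn differently at the middle vertex. So $G$ is reduced.
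\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:positroid}]
Apply Lemma~\ref{lemma:plabic} to $\Gamma=P_6$. By Proposition~\ref{proposition:adapted} and~\eqref{equation:GL}, the space $Z_2(P_6)$ is a homotopy retract of $\Pi^\circ\times\CC^*$. It is simply connected, so any map from it to a torus is null-homotopic. It is thus a homotopy retract of $\Pi^\circ$, and Lemma~\ref{lemma:Massey} applies with $n=2$.
\end{proof}

\section{Application to formality and torsion}
\label{section:applications}

\subsection{Stable homotopy types}
It remains to combine Theorem~\ref{theorem:main} with \S~\ref{section:reminder}.

\begin{proof}[Proof of Theorem~\ref{theorem:universal}]
The path $P_6$ is bipartite, with $5$ edges and $6$ vertices. By Theorems~\ref{theorem:main} and~\ref{theorem:splitting}, $Z_1(P_6)$ is a homotopy retract of an open Richardson variety in $\Fl_{64}$. Lemma~\ref{lemma:Massey} gives (1).

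For (2) we may assume that $L$ is not a cone, since a cone is contractible. Let $\Gamma$ be the graph of Lemma~\ref{lemma:bipartite}, and let $R$ be given by Theorem~\ref{theorem:main}. The summand $S=V$ of Theorem~\ref{theorem:splitting} shows that $\Sigma^{|V|+3}L$ is a homotopy retract of $\Sigma R$. In particular
\begin{equation}
\label{equation:summand}
\widetilde H^l(L,\ZZ)\ \text{is a direct summand of}\ H^{l+|V|+2}(R,\ZZ)\quad\text{for all } l.
\end{equation}

For (3), write $n=\sum_{l=0}^{t}n_l2^l$ in base $2$, with $n_t=1$. Consider the $2$-complex of the presentation with generators $\gamma_0,\dots,\gamma_t$ and relations
\begin{equation*}
\gamma_{l+1}=\gamma_l^2\quad(0\leq l<t),\qquad\gamma_0^{n_0}\cdots\gamma_t^{n_t}=1 .
\end{equation*}
Its boundary matrix is square with cokernel $\ZZ/n$, so its second integral cohomology group is $\ZZ/n$. The relations have total length $O(\log n)$, so it has a triangulation $L$ with $O(\log n)$ simplices. The graph $\Gamma$ then has $O((\log n)^2)$ edges, and we conclude by~\eqref{equation:summand}.
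\end{proof}

\subsection{Consequences}
We finish by returning to the settings mentioned in the introduction.

\begin{enumerate}
\item By Proposition~\ref{proposition:doubling}, the proof above applies to $U(\widetilde\Gamma)$ in place of $R$. So acyclic cluster varieties need not be formal, and they too contain all finite stable homotopy types. For $\Gamma=P_6$ we get a non-formal one that is open in $\CC^{24}$. Since open Richardson varieties are braid varieties \cite{CGGLSS}, the same conclusions hold for braid varieties of type $A$.

\item Let $Q$ be the quiver used in the proof of Theorem~\ref{theorem:positroid}, and let $X_0$ be the cluster variety of its mutable part, without frozen vertices. The tree $P_6^+$ has $30$ vertices and a perfect matching, necessarily unique. So its exchange matrix has Pfaffian $\pm1$. We can therefore rescale the mutable coordinates by monomials in the frozen ones so that the two coefficients in each equation~\eqref{equation:exchange} agree, and then absorb them into $x'_v$. This shows that $X(Q)$ is the product of $X_0$ and a torus. Hence $X_0$ is smooth and has $Z_2(P_6)$ as a homotopy retract.

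The variety $X_0$ has the curious Lefschetz property by \cite{LS1}. But it is not formal, so by \cite{CH} it is not homotopy equivalent to any smooth variety with pure cohomology. In particular it is not diffeomorphic to a smooth semiprojective moduli space of Higgs bundles.

\item The groups $H^\bullet_c(R_{u,w})$ compute, up to a shift, the extensions between the standard sheaves of $u$ and $w$ on the flag variety, also with modular coefficients \cite[\S~4.2]{RSW}. By Theorem~\ref{theorem:universal}(3) and Poincar\'e duality, for every prime $p$ the total dimension of these extensions is larger in characteristic $p$ than in characteristic $0$ for some pair of permutations of $N\leq C(\log p)^2$ letters.
\end{enumerate}

\end{document}
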